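\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,enumerate}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Act}{Act}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\her}{her}
\DeclareMathOperator{\tv}{tv}
\DeclareMathOperator{\df}{def}
\DeclareMathOperator{\re}{Re}
\newcommand{\dq}{\mathrm{dist}_{\mathrm{q}}}
\newcommand{\prob}{\mathcal{M}^1_+}
\newcommand{\cs}{\mathrm{C}^*}
\newcommand{\js}{\mathcal{Z}}
\newcommand{\nn}{\mathbb{N}}
\newcommand{\zz}{\mathbb{Z}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\sz}[1]{[\![#1]\!]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
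\newtheorem{question}[theorem]{Question}
\newtheorem{notation}[theorem]{Notation}
\numberwithin{equation}{section}

\title[Continuous lifting of tracial dynamics]{Continuous lifting of tracial dynamics and fields of quantum metric Choquet simplices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $A$ be a unital, stably finite, classifiable $\cs$-algebra whose $K_0$-group has a unique state, and let $G$ be a countable amenable group. We lift the affine actions of $G$ on the trace simplex of $A$ to actions on $A$, continuously over the whole space of actions. The crossed products form a continuous field of classifiable quantum metric Choquet simplices, and we determine exactly where its fibres vary continuously in the quantum Gromov--Hausdorff distance. This removes the connectedness, uniform Lipschitz and compact parameter hypotheses from Jacelon's continuous field theorem, replaces its endomorphisms by automorphisms, and extends it from the integers to all countable amenable groups and from Bauer simplices to all metrisable Choquet simplices. Amenability is necessary, and for the integers the lifting cannot in general be a group homomorphism.
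\end{abstract}

\maketitle

\section{Introduction}

A $\cs$-algebraic \emph{quantum metric Choquet simplex}, as introduced by Jacelon \cite{Jac}, is a $\cs$-algebra $A$ with a seminorm $L$ that metrises the trace space $T(A)$ in the way that Rieffel's Lip-norms \cite{Rie04} metrise state spaces. Many examples come from dynamics. One represents a compact metric space $(X,\rho)$ as the tracial boundary of a classifiable $\cs$-algebra, lifts a homeomorphism of $X$ to the algebra, and forms the crossed product \cite{Jac23}. The lift exists by classification if the algebra is \emph{$K$-connected}, that is, if its $K_0$-group has a unique state. This article is about the dependence of the construction on the dynamics.

The main result of \cite{Jac} (Theorems 1 and 5.7 there) is a tracial counterpart of work of Kaad and Kyed \cite{KK}. It concerns homeomorphisms $h_\theta$ of a connected space $X$, indexed continuously by a compact metrisable space, whose iterates have a common Lipschitz constant and which vary continuously in the equivariant Gromov--Hausdorff topology. It provides a model algebra and a continuous family of \emph{endomorphisms} lifting the $h_\theta$, whose crossed products form a continuous field that is also continuous for the quantum Gromov--Hausdorff distance $\dq$. The proof appeals to an announced sequel to \cite{CGSTW}. It does not give automorphisms \cite[Remark 4.2]{Jac}, and continuous lifting of group actions is left open even for finite groups acting on spheres \cite[Example 5.9]{Jac}. We prove the following (see Theorem~\ref{thm:field}).

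\begin{thm}\label{A}
Let $(A,L)$ be a unital, $K$-connected, classifiable $\cs$-algebraic quantum metric Choquet simplex, $G$ a countable amenable group and $\Theta$ a metrisable space. Every continuous family $(h_\theta)_{\theta\in\Theta}$ of affine actions of $G$ on $T(A)$ lifts to a point-norm continuous family of actions $\alpha_\theta\colon G\to\Aut(A)$ such that $(A\rtimes_{\alpha_\theta}G)_{\theta\in\Theta}$ is a continuous field of unital classifiable $\cs$-algebraic quantum metric Choquet simplices, with trace spaces $(T(A)^{h_\theta},\rho_L)$.

The fibres are $\dq$-continuous at $\theta$ if and only if every $h_\theta$-invariant trace is a limit of $h_\eta$-invariant traces as $\eta\to\theta$. This holds for a comeagre set of $\theta$. For actions on a compact metric space $(X,\rho)$, it holds wherever the family is continuous in the equivariant Gromov--Hausdorff topology.
\end{thm}

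Every compact metric space, connected or not, is the tracial boundary of such an algebra, which can be taken projectionless (Remark~\ref{rem:models}). So Theorem~\ref{A} contains \cite[Theorem 1]{Jac}. Most of the work lies in the lifting, which can be done for all families at once. Write $\Act(G,\cdot)$ for the space of actions of $G$.

\begin{thm}\label{B}
Let $A$ be a unital, $K$-connected, classifiable $\cs$-algebra and $G$ a countable amenable group. Then the natural map $\Act(G,A)\to\Act(G,T(A))$ has a continuous section. In particular, so does $\Aut(A)\to\Aut(T(A))$.
\end{thm}

Proposition~\ref{prop:sharp} shows that amenability cannot be dropped from Theorem~\ref{A}, that $K$-connectedness cannot be dropped from either theorem, and that the section of $\Aut(A)\to\Aut(T(A))$ cannot in general be a homomorphism.

Related earlier results treat one action at a time. Finite group actions on the total invariant lift under a UHF-absorption hypothesis \cite[Section 9]{CGSTW}, actions on primitive ideal spaces lift in the stable, $\mathcal O_2$-stable case \cite{Pag}, and strongly outer actions of amenable groups have recently been classified up to cocycle conjugacy \cite{Gar}.

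Our approach is to let the algebra vary with the action. From random tilings of $G$ we build an equivariant inductive system whose connecting maps depend continuously on $h$. As in Thomsen's work \cite{Tho}, these maps are diagonal and realise prescribed Markov operators. At most one tile covers any given group element, and this makes the limit a limit of algebras $C(T)\otimes\js$ with $T$ one-dimensional. We then prove that fields of this kind are trivial, with control of traces. Unlike the trivialisation theorem of \cite{DW} for strongly self-absorbing fibres, this has to be done over a base that need be neither finite dimensional nor locally compact. Classification is used only to identify a single fibre.

We also compare $\dq$ with the \emph{quantum intertwining gap} $\gamma_q$. The two are shown in \cite[Theorem 3.7]{Jac} to define the same topology on quantum metric Bauer simplices.

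\begin{thm}\label{C}
For all $\cs$-algebraic quantum metric Choquet simplices, $\frac23\dq\le\gamma_q\le2\dq$. In particular, Theorem~\ref{A} also holds with $\gamma_q$ in place of $\dq$.
\end{thm}

\subsection*{Organisation}
Section~\ref{sec:orbits} contains a uniqueness theorem with parameters, which is used in Section~\ref{sec:bundles} to trivialise fields. In Section~\ref{sec:systems} we construct the actions and prove Theorem~\ref{B}. Theorem~\ref{C} is proved in Section~\ref{sec:distances}. Section~\ref{sec:fields} contains the proof of Theorem~\ref{A}, examples and obstructions.

\begin{notation}\label{not}
The following conventions are in force.
\begin{itemize}
\item \emph{Classifiable} means simple, separable, nuclear, $\js$-stable and satisfying the UCT. By definition, $K$-connected algebras are stably finite. Traces are tracial states, and $\widehat a(\tau)=\tau(a)$. We write $\her(a)=\overline{aAa}$, $\precsim$ for Cuntz subequivalence and $d_\tau(a)=\lim_n\tau(a^{1/n})$. The groups $U_0$ and $GL_0$ are identity components.
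\item The Jiang--Su algebra $\js$ has a unique trace, no nontrivial projections, connected unitary group and approximately inner flip, and it is isomorphic to its countable tensor powers \cite{JS,TW}. We fix a unital copy of $C[0,1]$ in $\js$ on which the trace is Lebesgue measure \cite[Theorem 2.1]{Ror}.
\item $\Aut(A)$ has the point-norm topology. The group $\Aut(\Delta)$ of affine homeomorphisms of a metrisable simplex has the uniform topology. Spaces of actions have the topology of pointwise convergence on $G$. An automorphism $\alpha$ acts on traces by $\tau\mapsto\tau\circ\alpha^{-1}$.
\item $\prob(X)$ is the space of Borel probability measures, and $\tv(\mu,\nu)=\sup_S|\mu(S)-\nu(S)|$. A continuous map from $X$ to a compact convex set is extended affinely to $\prob(X)$ under the same name. Each metrisable compact convex set carries an auxiliary metric $d(x,y)=\sum_i2^{-i}|f_i(x)-f_i(y)|$, with $f_i$ continuous, affine and $[0,1]$-valued. Thus $d(\beta\mu,\beta\nu)\le\tv(\mu,\nu)$ for every continuous affine map $\beta$.
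\item For $\mu\in\prob[0,1]$, put $Q(\mu,\xi)=\min\{s\in[0,1]\mid\mu[0,s]\ge\xi\}$. The quantile function $Q(\mu,\cdot)$ carries Lebesgue measure to $\mu$. If $\mu$ has full support, it is a continuous surjection of $[0,1]$, and $\mu_j\to\mu$ implies $Q(\mu_j,\cdot)\to Q(\mu,\cdot)$ uniformly.
\item For self-adjoint $a,b$, $W_\tau(a,b)$ is the uniform distance on $(0,1)$ between the quantile functions of their spectral measures under the trace $\tau$. Weyl's inequality gives $W_\tau(a,b)\le\|a-b\|$.
\item A statement about $(\theta,t)\in\Theta\times[1,\infty)$ holds \emph{locally eventually} if each point of $\Theta$ has a neighbourhood on which it holds for all $t$ above some threshold. For metrisable $\Theta$, a partition of unity then gives a continuous function $r$ such that it holds whenever $t\ge r(\theta)$.
\end{itemize}
\end{notation}

\section{Quantum orbits}\label{sec:orbits}

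In this section, we show that fibrewise approximate unitary equivalences can be implemented continuously. A \emph{star} is a space
\[
T=\{s\in[0,1]^k\mid s_is_j=0\text{ for }i\ne j\},\qquad k\ge1,
\]
with the $\ell^1$-metric. A unital $^*$-homomorphism on $C(T)$ is specified by the images of the coordinate functions $e_1,\dots,e_k$, which can be any pairwise orthogonal positive contractions. Its \emph{spectrum} is the closed subset of $T$ determined by its kernel.

\subsection{Compact parameter spaces}

In this subsection, $Y$ is a compact metrisable space and $E$ is a unital, simple, separable, nuclear, $\js$-stable $\cs$-algebra with no nontrivial projections. An element of $C(Y,E)$ is full exactly when it vanishes nowhere. We use two known results.
\begin{enumerate}[(R1)]
\item If $H$ is $\js$-stable and no quotient of $H$ contains a nonzero projection, then every element of $H$ is a limit of products of two nilpotents \cite[Theorem 1.1]{Rob}.
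\item If $B$ is unital, nuclear and $\js$-stable, $a,b\in B_+$, $b$ is full, and $d_\tau(a)<d_\tau(b)$ for all $\tau\in T(B)$, then $a\precsim b$. This is \cite[Proposition 3.2 and Theorem 4.5]{Ror} combined with \cite{Haa}.
\end{enumerate}
Note that nilpotents of $H$, and hence limits of their products, lie in the closure of $GL_0(H+\cc1)$. The next lemma is a variant of a result of Pedersen \cite{Ped} that keeps track of the identity component.

\begin{lemma}\label{lem:polar}
Let $z=v|z|$ be the polar decomposition of an element in the closure of $GL_0(B)$, and let $\eta>0$. There is $u\in U_0(B)$ with $uf(|z|)=vf(|z|)$ for all continuous $f$ vanishing on $[0,\eta]$.
\end{lemma}

\begin{proof}
There are $u_n\in U_0(B)$ with $u_n|z|\to z$. With $g(t)=\min\{1,t/\eta\}$, put
\[
y_n=vg(|z|)+(1-g(|z^*|))^{1/2}u_n(1-g(|z|))^{1/2}.
\]
Then $\|y_n-u_n\|\to0$, while $y_nf(|z|)=vf(|z|)$ and $y_n^*vf(|z|)=f(|z|)$. Take $u=y_n|y_n|^{-1}$ for large $n$.
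\end{proof}

The last part of the next proof is the interlacing argument of \cite{CE,RS}.

\begin{lemma}\label{lem:weyl}
Let $\varphi,\psi\colon C(T)\to B=C(Y,E)$ be unital $^*$-homomorphisms, and put $a_i=\varphi(e_i)$ and $b_i=\psi(e_i)$. Suppose that, at every $y\in Y$, the spectra of $\varphi$ and $\psi$ meet every open ball of radius $\delta/2$, and $W_\tau(a_i(y),b_i(y))\le\delta$ for all $i$ and all $\tau\in T(E)$. Then there is $u\in U_0(B\otimes\js)$ with $\|u(a_i\otimes1)u^*-b_i\otimes1\|\le23\delta$ for all $i$.
\end{lemma}

\begin{proof}
If $0\le t<1-2\delta$, then the spectrum of $b_i(y)$ meets $(t,t+\delta)$. Hence $(b_i-t)_+$ is full, and
\[
d_\tau((a_i(y)-t-2\delta)_+)\le d_\tau((b_i(y)-t-\delta)_+)<d_\tau((b_i(y)-t)_+).
\]
Extreme traces of $B$ factor through point evaluations, so the strict inequality holds for all traces of $B$ by integration. By (R2) and symmetry,
\begin{equation}\label{eq:cuntz}
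(a_i-t-2\delta)_+\precsim(b_i-t)_+,\qquad(b_i-t-2\delta)_+\precsim(a_i-t)_+
\end{equation}
for all $t\ge0$, the left-hand sides being zero for $t\ge1-2\delta$.

\emph{Step 1: removing the unit.} The elements $(\delta-\sum a_i)_+$ and $(\delta-\sum b_i)_+$ are full. Tensor them with two orthogonal nonzero elements of $\js_+$ to get orthogonal full elements $c_1,c_2\in B\otimes\js$. Replace $a_i$ and $b_i$ by $(a_i-\delta)_+\otimes1$ and $(b_i-\delta)_+\otimes1$. This costs $2\delta$, preserves \eqref{eq:cuntz}, and gives $c_1a_i=c_2b_i=0$.

By (R2), there is a norm-one $f\in\js_+$ with $1\otimes f\precsim c_j$ for $j=1,2$. Choose $y_j$ with $y_j^*y_j=1\otimes(f-\frac12)_+$ and $y_jy_j^*\in\her(c_j)$. Then $z=y_2y_1^*$ is full and $z^2=0$. For small $\eta$, Lemma~\ref{lem:polar} conjugates $(|z|-\eta)_+$ to the full element $(|z^*|-\eta)_+$. After conjugating the $a_i$ by the same unitary, we may assume that one full positive element annihilates all the $a_i$ and $b_i$.

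Let $H$ be the hereditary subalgebra generated by the $a_i$ and $b_i$, and let $H'$ be any hereditary subalgebra of $H$. Then $H'$ is $\js$-stable \cite{TW}. Its primitive quotients are proper hereditary subalgebras of $E\otimes\js\cong E$, so (R1) applies to it. We deduce the following.
\begin{itemize}
\item[(M)] If $(f_i)$ and $(g_i)$ are finite tuples in $H'_+$, each pairwise orthogonal, and $f_i\precsim g_i$, then some $u\in U_0(H'+\cc1)$ satisfies $u(f_i-\delta)_+u^*\in\her(g_i)$ for all $i$.
\end{itemize}
Indeed, choose $z_i$ with $z_i^*z_i=(f_i-\delta/2)_+$ and $z_iz_i^*\in\her(g_i)$, and apply Lemma~\ref{lem:polar} to $\sum z_i$.

\emph{Step 2: interlacing.} By \eqref{eq:cuntz} and (M), there is $u$ such that $a_i'=u(a_i-3\delta)_+u^*$ lies in $\her(b_i)$ for all $i$. The algebras $\her(b_i)$ are orthogonal, so we can treat each $i$ separately, using unitaries in $1+\her(b_i)$. Drop the index. The relations \eqref{eq:cuntz} hold for $a'$ and $b$ with $5\delta$ in place of $2\delta$.

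Put $r=6\delta$. Let $H_j=\her((b-jr)_+)$ for even $j\ge0$ and $H_j=\her((a'-jr)_+)$ for odd $j$. We have $H_0\supseteq H_1$. If $H_0\supseteq\dots\supseteq H_j$, then (M) gives a unitary in $U_0(H_{j-1}+\cc1)$ conjugating $H_{j+1}$ into $H_j$. Apply it to whichever of $a',b$ defines $H_{j+1}$. This does not change $H_0,\dots,H_j$. After finitely many steps the $H_j$ decrease, and so do their support projections $p_j$. Put $P=\sum_{j\text{ even}}p_j$ and $P'=\sum_{j\text{ odd}}p_j$. Then
\[
b\le2rP\le b+2r,\qquad a'-r\le2rP'\le a'+r,\qquad0\le P-P'\le1.
\]
Thus $\|a'-b\|\le3r$. The total error is at most $2\delta+3\delta+18\delta$.
\end{proof}

For the rest of the section, fix $D=C(T)\otimes\js$ and extend $e_1,\dots,e_k$ to a dense sequence $e=(e_i)$ in $D$. For a sequence $a=(a_i)$ in a unital $\cs$-algebra, put
\[
\sz a=\sup_i\min\{1/i,\|a_i\|\},\qquad\df(a)=\sz{(\|P_j(a)\|-\|P_j(e)\|)_j},
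\]
where $(P_j)$ enumerates the noncommutative $^*$-polynomials over $\mathbb Q+i\mathbb Q$. The quantity $\sz\cdot$ is subadditive and unitarily invariant. The conditions $\sz a<\ep$ and $\df(a)<\ep$ are open, and each involves only finitely many terms of $a$. The image of $e$ under a unital embedding has defect zero.

\begin{lemma}\label{lem:compact}
For every $\ep>0$ there is $\delta>0$, independent of $Y$ and $E$, with the following property. If $a,b$ are sequences in $C(Y,E)$ such that
\[
\df(a(y)),\quad\df(b(y)),\quad W_\tau(\re a_i(y),\re b_i(y))
\]
are less than $\delta$ for all $y\in Y$, $\tau\in T(E)$ and $i\le k$, then $\sz{uau^*-b}<\ep$ for some $u\in U_0(C(Y,E))$.
\end{lemma}

\begin{proof}
Suppose not, and take counterexamples $a^n,b^n$ in $B_n=C(Y_n,E_n)$ for $\delta=1/n$. There are isomorphisms $B_n\otimes\js\to B_n$ that send $c\otimes1$ arbitrarily close to $c$ on any given finite set \cite[Theorem 2.2]{TW}. So unitaries found in $B_n\otimes\js$ can be moved into $B_n$ with arbitrarily small loss.

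The counterexamples define unital $^*$-homomorphisms $\varphi,\psi\colon D\to\prod B_n/\bigoplus B_n$, which remain isometric after evaluation along any sequence of points $y_n\in Y_n$. Orthogonal positive contractions lift, so their restrictions to $C(T)$ lift to sequences of unital $^*$-homomorphisms. By the isometry just noted and Weyl's inequality, these satisfy the hypotheses of Lemma~\ref{lem:weyl} with constants tending to zero. Hence there are $u_n\in U_0(B_n)$ such that $u=(u_n)$ conjugates $\varphi$ to $\psi$ on $C(T)$.

Using the approximately inner flip, choose $w\in U_0(D\otimes\js)$ such that $w(e_i\otimes1)w^*$ is within $\ep/3$ of $C(T)\otimes1\otimes\js$ for $i\le1/\ep$. Then
\[
(\psi\otimes\id)(w)^*\,(u\otimes1)\,(\varphi\otimes\id)(w)
\]
conjugates $\varphi(e_i)\otimes1$ to within $2\ep/3$ of $\psi(e_i)\otimes1$ for these $i$. It is represented by a sequence of elements of $U_0(B_n\otimes\js)$, which gives a contradiction for large $n$.
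\end{proof}

\subsection{Arbitrary parameter spaces}

\begin{definition}\label{def:diagonal}
A \emph{diagonal field} $\mathcal B$ over a metrisable space $\Theta$ is given by stars $T_n$ and compact metrisable spaces $\Omega_n$ ($n\ge1$), copies $D_n$ of $\js$ ($n\ge0$), unital inclusions $C(\Omega_n)\subseteq D_n$, and continuous maps
\[
\Lambda_n\colon\Theta\times T_{n+1}\times\Omega_n\to T_n
\]
such that every $\Lambda_n(\theta,y,\cdot)$ is surjective. Put $B_n=C(T_n)\otimes D_0\otimes\dots\otimes D_{n-1}$. Let $\iota_n^\theta\colon B_n\to B_{n+1}$ be the identity on $D_0,\dots,D_{n-1}$ and send $f\in C(T_n)$ to $f\circ\Lambda_n(\theta,\cdot,\cdot)\in C(T_{n+1})\otimes D_n$. Composites are denoted by $\iota^\theta_{k,n}$. The fibre at $\theta$ is $B_\theta=\varinjlim(B_n,\iota_n^\theta)$. A section is \emph{continuous} if, for each point and each tolerance, it is within that tolerance of some $\theta\mapsto\iota^\theta_{n,\infty}(b)$ near the point.
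\end{definition}

The composite of $\iota_n^\theta$ with evaluation at any point of $T_{n+1}$ is injective. Therefore $\mathcal B$ is a continuous field with simple fibres. Stars are contractible, so each fibre is classifiable, has no nontrivial projections, and has $(K_0,[1],K_1)=(\zz,1,0)$. Pullbacks of diagonal fields to metrisable spaces are diagonal. From now on, all sections are continuous.

Call a pair $(a,b)$ of sequences in a unital $\cs$-algebra \emph{$\delta$-linked} if $\df(a)<\delta$ and $\sz{vav^*-b}<\delta$ for some unitary $v$. A \emph{based unitary} of a field is a unitary section $u$ together with a homotopy of unitary sections $u(s)$ from $u(0)=1$ to $u(1)=u$. Its \emph{error} for a pair $(a,b)$ is the function $\sz{uau^*-b}$ on the base.

Let $\delta,\ep$ be positive continuous functions on the base. A field has \emph{property $U(\delta,\ep)$} if every pair of sequences of sections that is $\delta(\theta)$-linked at each $\theta$ admits a based unitary with error everywhere less than $\ep$. The next lemma closes a path to a loop, a device familiar from \cite{Phi}.

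\begin{lemma}\label{lem:join}
Suppose that $\delta\le\ep$ and that the pullback of a field to $\Theta\times\TT$ has $U(\delta,\ep)$. Let $\df(a)<\delta$, and let $u,u'$ be based unitaries with error less than $\delta/2$ for $(a,b)$. Then there is a based unitary over $\Theta\times[0,1]$, with error less than $4\ep$, that restricts at the two ends to $u$ and $u'$ with their given homotopies.
\end{lemma}

\begin{proof}
Put $z_t=u(t)^*u'(t)$ and $b_t=z_taz_t^*+t(a-z_1az_1^*)$. Then $b_0=b_1=a$ and $\sz{z_taz_t^*-b_t}<\delta$. So $(a,b_t)$ is a $\delta$-linked pair over $\Theta\times\TT$. Let $v_t(s)$ be a based unitary for it with error less than $\ep$, and set
\[
H_t(s)=u(s)\,v_0(s)\,v_t(s)^*\,z_{st}.
\]
Then $H_t(0)=1$, $H_0(s)=u(s)$ and $H_1(s)=u'(s)$. The error of $H_t(1)$ is less than $\delta+\ep+\ep+\delta/2$.
\end{proof}

We call $H$ a \emph{join} of $u$ and $u'$. Joins allow us to \emph{patch along} a continuous function $r\colon\Theta\to[1,\infty)$, as follows. Put $\Theta_j=\{j\le r\le j+1\}$. Suppose that $u_j$ is a based unitary over $\Theta_{j-1}\cup\Theta_j$, and that $H^j$ joins $u_j$ to $u_{j+1}$ over $\Theta_j$. Then the formula $H^j_{r(\theta)-j}$ for $\theta\in\Theta_j$ defines a based unitary over all of $\Theta$.

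\begin{proposition}\label{prop:unique}
Let $\Theta$ be metrisable and let $\ep\colon\Theta\to(0,1]$ be continuous. There is a positive continuous function $\delta\le\ep$ such that all diagonal fields over $\Theta$ and over $\Theta\times\TT$ have $U(\delta,\ep)$.
\end{proposition}

\begin{proof}
A \emph{modulus} for a class of fields is a positive nondecreasing function $m$, with $m(\ep)\le\ep$, such that each member has $U(m(\ep),\ep)$ for all constants $\ep\in(0,1]$. If a pair is $\delta$-linked with $\delta$ small, then $\df(b)$ and the numbers $W_\tau(\re a_i,\re b_i)$, $i\le k$, are small too. So by Lemma~\ref{lem:compact}, the constant fields with fibre $\js$ over compact metrisable spaces have a modulus. We improve this in three steps. In each step, $m$ is the modulus obtained just before it.

\emph{Step 1: constant fields with fibre $\js$ over metrisable spaces.} Fix a constant $\ep$, and put $\delta_1=m(\ep)$ and $\delta_2=m(\delta_1/2)$. Only the first $N$ terms of the sequences matter, for some $N$. The $\delta_2$-linked pairs then form an open subset $O$ of the Banach space $V=\js^{2N}$. Choose increasing finite-dimensional subspaces $V_j$ with dense union, and consider the compact sets
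\[
O_j=\{v\in V_j\mid\|v\|\le j,\ \operatorname{dist}(v,V\setminus O)\ge1/j\}.
\]
The tautological pair over $O_j$ has a based unitary $u_j$ with error less than $\delta_1/2$. By Lemma~\ref{lem:join}, $u_j$ and $u_{j+1}$ have a join over $O_j$ with error less than $4\ep$.

A $\delta_2$-linked pair over $\Theta$ is a continuous map $f\colon\Theta\to O$. A partition of unity gives a continuous $g\colon\Theta\to O$, with $\|g-f\|<\ep$, that locally takes values in some $V_j$, and hence locally in some $O_j$. Choose a continuous $r$ such that $g(\theta)\in O_j$ whenever $r(\theta)\le j+1$. Pull back the unitaries and joins by $g$, and patch along $r$. The error for $f$ is less than $6\ep$. Thus $U(\delta_2,6\ep)$ holds.

\emph{Step 2: diagonal fields, constant $\ep$.} Define $\delta_1,\delta_2$ in the same way from the new modulus, and let $(a,b)$ be $\delta_2$-linked. Unitaries of $B_\theta$ are limits of unitaries of the $B_n$, so being linked is stable under small changes of both the pair and the base point. Using a partition of unity, perturb the finitely many relevant terms by less than $\ep$ so that the pair remains $\delta_2$-linked and comes locally from a continuous map into some $B_n$.

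Near any point, the pair is then $\delta_2$-linked in $B_n$ for some $n$. For $j>n$, it is therefore $\delta_2$-linked at each point of $T_j$, because the resulting evaluations of $B_n$ are isometric. Choose a continuous $r$ such that, over $Z_j=\{r\le j+1\}$, the pair comes from $B_j$ and is $\delta_2$-linked at each point of $T_j$.

Step 1 over $Z_j\times T_j$ gives a $B_j$-valued based unitary $u_j$ over $Z_j$ with error less than $\delta_1/2$. Step 1 and Lemma~\ref{lem:join} over $Z_j\times T_{j+1}$ join $\iota_j^\theta(u_j)$ to $u_{j+1}$. Patching along $r$ again proves $U(\delta_2,6\ep)$.

\emph{Step 3: variable $\ep$.} Put $r=1/\ep$ and $c_j=m(1/(4j+4))$. Let $\delta\le\ep$ be a positive continuous function of $r$ with $\delta\le m(c_j/2)$ on $\Theta_{j-1}\cup\Theta_j$. A $\delta$-linked pair has a based unitary $u_j$ over that set with error less than $c_j/2$. Over $\Theta_j$, Lemma~\ref{lem:join} joins $u_j$ to $u_{j+1}$ with error less than $1/(j+1)\le\ep$. Patch along $r$. The same $\delta$ works over $\Theta\times\TT$.
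\end{proof}

\section{Quantum bundles}\label{sec:bundles}

In this section, we classify diagonal fields with a constant trace space. Give $\Omega_n$ the probability measure determined by the trace of $D_n$. Let $P_n^\theta\colon\prob(T_{n+1})\to\prob(T_n)$ be the Markov operator sending $\delta_y$ to the law of $\Lambda_n(\theta,y,\cdot)$. Then $T(B_\theta)=\varprojlim(\prob(T_n),P_n^\theta)$.

\begin{definition}\label{def:trace}
Let $\Delta$ be a metrisable Choquet simplex. A diagonal field \emph{has trace space $\Delta$} if it is equipped with continuous maps $\mu_n\colon\Theta\times\Delta\to\prob(T_n)$ and $\beta_n\colon\Theta\times T_n\to\Delta$ such that:
\begin{enumerate}[1.]
\item for each $\theta$, $x\mapsto\tau_x:=(\mu^\theta_n(x))_n$ is an affine homeomorphism $\Delta\to T(B_\theta)$;
\item $\beta_n^\theta\mu_n^\theta(x)\to x$ uniformly on $\Theta\times\Delta$.
\end{enumerate}
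A \emph{morphism} between two such fields is a family of unital $^*$-homomorphisms $\Phi_\theta$ between the fibres that preserves continuous sections and satisfies $\tau_x\circ\Phi_\theta=\tau_x$.
\end{definition}

Traces on the fibres are faithful, so each $\mu_n^\theta(x)$ has full support.

\begin{theorem}\label{thm:trivial}
Any two diagonal fields $\mathcal A,\mathcal B$ over $\Theta$ with trace space $\Delta$ are isomorphic. In particular, each is isomorphic to the constant field on any one of its fibres.
\end{theorem}

\begin{proof}
For each building block $A_n$ of $\mathcal A$, fix a dense sequence $e^n$ as in Section~\ref{sec:orbits}. Starting with $\delta_0=1$, choose continuous functions $\ep_n,\delta_n\colon\Theta\to(0,1]$ inductively. First take $\ep_n$ so small that, for unital $^*$-homomorphisms $\varphi,\psi$ on $A_n$ and all $k\le n$,
\begin{equation}\label{eq:tolerance}
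\sz{\varphi(e^n)-\psi(e^n)}<4\ep_n(\theta)\implies\sz{(\varphi-\psi)\iota^\theta_{k,n}(e^k)}<\min\{2^{-n},\tfrac12\delta_{n-1}(\theta)\}.
\end{equation}
This is possible locally because $e^n$ is dense, and globally by a partition of unity. Then take $\delta_n$ from Proposition~\ref{prop:unique} for $(A_n,e^n,\ep_n)$.

\emph{Step 1: uniqueness.} Let $\Phi,\Psi\colon\mathcal A\to\mathcal B$ be morphisms. We claim that, for finitely many sections $f$ of $\mathcal A$, possibly unbounded, some unitary section conjugates each $\Phi(f)$ uniformly as close as we like to $\Psi(f)$.

By Lemma~\ref{lem:compact} with $Y$ a point, the images of $e^n$ under $\Phi_\theta$ and $\Psi_\theta$ are $\delta$-linked for every $\delta>0$. Proposition~\ref{prop:unique} gives a based unitary $u_n$ with error less than $\delta_n/2$ for this pair. By \eqref{eq:tolerance}, $u_{n+1}$ also has error less than $\delta_n/2$ for this pair. Join $u_n$ to $u_{n+1}$ and concatenate the joins. We obtain a unitary section $u_t$ over $\Theta\times[1,\infty)$ whose error on the images of $e^k$ is less than $2^{-n}$ whenever $t\ge n\ge k$. So $u_t\Phi(f)u_t^*$ is within any given tolerance of $\Psi(f)$ locally eventually. Substituting a sufficiently large continuous function of $\theta$ for $t$ proves the claim.

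\emph{Step 2: approximate existence.} Fix $n$. Write $T$ for the star of $A_n$ and $\nu^\theta(x)\in\prob(T)$ for the measure given by $\tau_x$. In this step, $T_m,\Lambda_m,\mu_m,\beta_m$ and $D_0$ belong to $\mathcal B$.

Choose a continuous surjection $g\colon[0,1]\to T$. For $y\in T$ and $t\ge1$, let $M_t(y)\in\prob[0,1]$ have density proportional to $s\mapsto\exp(-t\operatorname{dist}(g(s),y))$. Then $g_*M_t\to\id$ uniformly on $\prob(T)$. The map
\[
S_t(\nu,\xi)=g(Q(M_t\nu,\xi)),\qquad\nu\in\prob(T),\ \xi\in[0,1],
\]
is continuous in $(t,\nu,\xi)$ and surjective in $\xi$, and its law for uniform $\xi$ is $g_*M_t\nu$. For $t\in[m,m+1]$, define $\beta_t^\theta\colon T_{m+1}\times\Omega_m\to\Delta$ by
\[
\beta_t^\theta(y,\omega)=(m+1-t)\,\beta_m^\theta(\Lambda_m(\theta,y,\omega))+(t-m)\,\beta_{m+1}^\theta(y).
\]
Write $D_0\cong\js\otimes\js\supseteq C[0,1]\otimes\js$, with $\xi$ the variable in $[0,1]$. Define a unital embedding $\varphi_n^{\theta,t}$ of $A_n\cong C(T)\otimes\js$ into $B_{m+1}\subseteq B_\theta$ by
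\[
\varphi_n^{\theta,t}(f\otimes z)=f\big(S_t(\nu^\theta(\beta_t^\theta(y,\omega)),\xi)\big)\otimes z.
\]
The two definitions at each integer $t$ agree, so these embeddings are continuous in $(\theta,t)$. Since $\nu^\theta$ is affine, $\tau_x\circ\varphi_n^{\theta,t}$ is given by the measure $g_*M_t\nu^\theta(x')$, where $x'$ is a convex combination of $\beta_m^\theta\mu_m^\theta(x)$ and $\beta^\theta_{m+1}\mu^\theta_{m+1}(x)$. This measure converges to $\nu^{\theta_0}(x_0)$ as $(\theta,x,t)\to(\theta_0,x_0,\infty)$.

\emph{Step 3: existence.} The measure of $\tau_x\circ\varphi_{n+1}^{\theta,t'}\circ\iota_n^\theta$ has the same limit, and that limit has full support. So the quantile functions of the coordinate functions converge uniformly. By compactness of $\Delta$ and Lemma~\ref{lem:compact} over a point, the following hold locally eventually, in terms of $\min\{t,t'\}$:
\begin{itemize}
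\item the pair $(\varphi_{n+1}^{\theta,t'}\iota_n^\theta(e^n),\varphi_n^{\theta,t}(e^n))$ is $\delta_n(\theta)$-linked;
\item for $k\le n$ and $x\in\Delta$, the traces $\tau_x\circ\varphi_n^{\theta,t}\circ\iota^\theta_{k,n}$ and $\tau_x|_{A_k}$ are at $d$-distance less than $2^{-n}$.
\end{itemize}
Let $r_n$ be a continuous threshold, and let $\varphi_n$ be the family obtained by taking $t=\max_{j\le n}r_j(\theta)$. By Proposition~\ref{prop:unique}, we can conjugate $\varphi_2,\varphi_3,\dots$ in turn by unitary sections so that $\sz{\varphi_{n+1}\iota_n(e^n)-\varphi_n(e^n)}<\ep_n$. By \eqref{eq:tolerance}, each $\varphi_n\iota_{k,n}(e^k_i)$ then converges uniformly in $\theta$. The limits define a morphism $\Phi\colon\mathcal A\to\mathcal B$. By symmetry there is also a morphism $\Psi\colon\mathcal B\to\mathcal A$.

\emph{Step 4: Elliott's intertwining.} Apply Step 1 alternately on $\mathcal A$ and on $\mathcal B$, comparing a composite with the identity. This gives conjugates $\Phi_n,\Psi_n$ of $\Phi,\Psi$ and increasing finite sets $F_n,F_n'$ of sections, with fibrewise dense unions, such that $\Phi_n(F_n)\subseteq F_n'$, $\Psi_n(F_n')\subseteq F_{n+1}$ and
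\[
\sup_\theta\|\Psi_n\Phi_n(f)-f\|\le2^{-n},\qquad\sup_\theta\|\Phi_{n+1}\Psi_n(f')-f'\|\le2^{-n}
\]
for $f\in F_n$ and $f'\in F'_n$. Then $\Phi_n$ and $\Psi_n$ converge on these sections, uniformly in $\theta$, to mutually inverse morphisms.

For the last assertion, compare the field with its pullback along a constant map.
\end{proof}

\section{Quantum systems}\label{sec:systems}

Throughout this section, $G$ is a countable amenable group and $\Delta$ is a nonempty metrisable Choquet simplex.

\subsection{Random tilings}

Let $\mathcal S$ be a finite collection of nonempty finite subsets of $G$. A \emph{tile} is a pair $p=(c,S)\in G\times\mathcal S$. It has \emph{centre} $c_p=c$ and \emph{body} $\bar p=cS$. The group acts by $g(c,S)=(gc,S)$. We consider the compact $G$-space
\[
Y(\mathcal S)=\{s\in[0,1]^{G\times\mathcal S}\mid s_ps_q=0\text{ if }p\ne q\text{ and }\bar p\cap\bar q\ne\emptyset\}.
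\]
Restriction to the tiles whose bodies contain $1_G$ maps $Y(\mathcal S)$ onto a star. Give $[0,1]^G$ the shift action and the product Lebesgue measure. The following substitute for Ornstein--Weiss quasitilings uses the minimum rule known from \cite{Bro}.

\begin{lemma}\label{lem:tiling}
For each finite set $W\ni1_G$ and $0<\ep<1$, there are $\mathcal S$ and a continuous equivariant map $\chi\colon[0,1]^G\to Y(\mathcal S)$ such that every coordinate $\chi_p$ attains the value $1$, and such that with probability greater than $1-\ep$ some tile $p$ has $\bar p\supseteq W$ and $\chi_p(\omega)=1$.
\end{lemma}

\begin{proof}
Choose a F{\o}lner set $F$ with $|\bigcap_{g\in W}gF|>(1-\ep)|WF|$. Define the cell of $c\in G$ to be $\{g\in cF^{-1}\mid\omega_c=\min_{gF}\omega\}$. Let $\mathrm{gap}_c(\omega)$ be the least absolute difference between the values of $\omega$ at two distinct points of $cF^{-1}F$, with $\min\emptyset=1$. The cell of $c$ is locally constant where $\mathrm{gap}_c>0$.

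Let $\mathcal S$ consist of the nonempty sets that occur as the cell of $1_G$ when $\mathrm{gap}_{1_G}>0$. Put $\chi_{(c,S)}=\min\{1,M\,\mathrm{gap}_c\}$ where the cell of $c$ is $cS$, and $\chi_{(c,S)}=0$ elsewhere. This is continuous and equivariant. If $\chi_p(\omega)>0$ and $g\in\bar p$, then $c_p$ is the unique minimiser of $\omega$ on $gF$. So $p$ is determined by $g$ and $\omega$, and $\chi$ takes values in $Y(\mathcal S)$.

Almost surely all gaps are positive. With probability greater than $1-\ep$, the minimiser of $\omega$ on $WF$ lies in $\bigcap_{g\in W}gF$, and then its cell contains $W$. Both assertions follow for large $M$.
\end{proof}

\subsection{The equivariant field}

We need continuous affine maps $\sigma_t\colon\Delta\to\prob[\frac12,1]$ and continuous maps $\gamma_t\colon[0,1]\to\Delta$, jointly continuous in $t\ge1$ and the argument, such that
\begin{equation}\label{eq:LL}
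\gamma_t\sigma_t\to\id_\Delta\text{ uniformly as }t\to\infty.
\end{equation}
By \cite{LL}, there are finite sets $N_j\subseteq\Delta$ and continuous affine maps $\Delta\to\prob(N_j)$ whose composites with the barycentre map converge uniformly to the identity. Choose a path $[0,\infty)\to\Delta$ that visits all the $N_j$, and use it to regard these measures as measures on $[0,\infty)$. Interpolate linearly in $j$. Then identify a continuously growing interval containing the supports with $[\frac12,1]$, and extend the path constantly to $[0,\frac12]$. This gives \eqref{eq:LL}.

\begin{theorem}\label{thm:model}
Let $(h_\theta)$ be a continuous family of affine actions of $G$ on $\Delta$, indexed by a metrisable space $\Theta$. There is a diagonal field $\mathcal B$ with trace space $\Delta$, together with actions $\alpha^\theta$ of $G$ on its fibres that preserve continuous sections, such that $\tau_x\circ(\alpha_g^\theta)^{-1}=\tau_{h_\theta(g)x}$.
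\end{theorem}

\begin{proof}
We suppress $\theta$ and write $gx$ for $h_\theta(g)x$. Fix $x_0\in\Delta$, and put $\ep_n=2^{-n}$ and $w(s)=\min\{1,2s\}$. Let $K_n\ni1_G$ be finite symmetric sets increasing to $G$.

\emph{Step 1: the equivariant system.} Put $W_1=K_1$. Given $W_n$, apply Lemma~\ref{lem:tiling} to $(W_n,\ep_n)$. This gives tiles of \emph{level $n$}, a space $Y_n$, a map $\chi^n$, and a surjection $\pi_n\colon Y_n\to T_n$ onto a star. Let $W_{n+1}$ be a finite set that contains $K_{n+1}$ and contains $\bar pK_n$ for every tile $p$ of level $n$ with $1_G\in\bar p$. None of these data depend on $\theta$.

Let $t_n\colon\Theta\to[1,\infty)$ be continuous functions, to be chosen in Step 3, and write $\sigma^n=\sigma_{t_n(\theta)}$ and $\gamma^n=\gamma_{t_n(\theta)}$. For $s\in Y_{n+1}$ and a tile $p$ of level $n$, put
\begin{equation}\label{eq:input}
z_p(s)=x_0+\sum_{q\,:\,\bar q\supseteq\bar pK_n}w(s_q)\big(c_p^{-1}c_q\gamma^{n+1}(s_q)-x_0\big),
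\end{equation}
where $q$ runs over tiles of level $n+1$. The sum is finite and has at most one nonzero term, so $z_p(s)\in\Delta$. With $\Omega=[0,1]^G\times[0,1]^G$, define $\tilde\Lambda_n\colon Y_{n+1}\times\Omega\to Y_n$ by
\[
\tilde\Lambda_n(s,\omega,\xi)_p=\chi^n_p(\omega)\;Q\big(\ep_n\mathrm{Leb}+(1-\ep_n)\sigma^n(z_p(s)),\,\xi_{c_p}\big).
\]
This is continuous in $(\theta,s,\omega,\xi)$. It is equivariant because $z_{gp}(gs)=z_p(s)$.

For $n\ge0$, let $D_n=\js^{\otimes(G\times\nn)}$ with the Bernoulli action. The factors indexed by $G\times\{1,2\}$ contain $C(\Omega)$ equivariantly, and the trace gives the product measure. Put $\tilde B_n=C(Y_n)\otimes D_0\otimes\dots\otimes D_{n-1}$, with the diagonal action. As in Definition~\ref{def:diagonal}, $\tilde\Lambda_n$ induces a unital $^*$-homomorphism $\tilde B_n\to\tilde B_{n+1}$. These maps are equivariant, so we obtain an action $\alpha^\theta$ on $\varinjlim\tilde B_n$.

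\emph{Step 2: reduction to stars.} If $\bar p$ meets $K_n$, then $1_G\in\bar pK_n$. By \eqref{eq:input}, the $p$-coordinate of $\tilde\Lambda_n$ then depends on $s$ only through $\pi_{n+1}(s)$. In particular, $\tilde\Lambda_n$ descends to a map $\Lambda_n\colon T_{n+1}\times\Omega\to T_n$. Each $\Lambda_n(y,\cdot)$ is surjective, since each $\chi_p^n$ attains the value $1$ and the quantile functions are surjective. So we have a diagonal field $\mathcal B$, with $B_n\subseteq\tilde B_n$.

Fix $g\in G$. At every level, the coordinates of tiles covering $g$ depend only on $\Omega$ and on the coordinates of tiles covering $g$ at the next level. So if $g\in K_m$ and $m\ge n$, the images in $\tilde B_{m+1}$ of these coordinate functions on $Y_n$ lie in $B_{m+1}$. Hence the natural map $B_\theta\to\varinjlim\tilde B_n$ is surjective. It is injective because $B_\theta$ is simple. For $g\in K_n$, the $g$-translate of $B_n$ is mapped into $B_{n+1}$, continuously in $\theta$. Thus $\alpha_g^\theta$ preserves continuous sections.

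\emph{Step 3: traces.} Write the points of $T_n$ as $(p,s)$, where $1_G\in\bar p$ and $s\in[0,1]$. Call $(p,s)$ \emph{good} if $\bar p\supseteq W_n$ and $s\ge\frac12$, and \emph{bad} otherwise. Conditionally on the event in Lemma~\ref{lem:tiling}, let $\lambda_n(p)$ be the probability that the tile it provides is $p$. Define
\[
\beta_n(p,s)=x_0+w(s)\big(c_p\gamma^n(s)-x_0\big),\qquad\kappa_n(x)=\sum_p\lambda_n(p)\,\delta_p\times\sigma^n(c_p^{-1}x).
\]
Then $\beta_n\colon T_n\to\Delta$ is continuous, and $\kappa_n\colon\Delta\to\prob(T_n)$ is continuous and affine. Each $\kappa_n(x)$ is carried by good points.

For $y\in T_{n+1}$, the measure $P_n\delta_y$ is within $2\ep_n$ in total variation of $\sum_p\lambda_n(p)\,\delta_p\times\sigma^n(z_p(y))$, which is also carried by good points. If $y$ is good, then $z_p(y)=c_p^{-1}\beta_{n+1}(y)$ by the choice of $W_{n+1}$. Hence, for every $\nu\in\prob(T_{n+1})$,
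\begin{equation}\label{eq:tv}
(P_n\nu)(\mathrm{bad})\le2\ep_n,\qquad\tv(P_n\nu,\kappa_n\beta_{n+1}\nu)\le2\ep_n+\nu(\mathrm{bad}).
\end{equation}

Put $P_{k,n}=P_k\cdots P_{n-1}$ and $R_n=\beta_n\kappa_n$, so that
\[
R_n(x)=\sum_p\lambda_n(p)\,c_p\gamma^n\sigma^n(c_p^{-1}x).
\]
By \eqref{eq:LL}, $R_n$ is as uniformly close to the identity as we like, locally eventually in the value of $t_n$. The maps $P_{k,n-1}\kappa_{n-1}$ involve only $t_1,\dots,t_{n-1}$. So we can choose the functions $t_n$ successively in such a way that, for all $\theta$, $x$ and $k<n$,
\begin{equation}\label{eq:R}
d(R_nx,x)\le\ep_n,\qquad d(P_{k,n-1}\kappa_{n-1}R_nx,\,P_{k,n-1}\kappa_{n-1}x)\le\ep_n.
\end{equation}

By \eqref{eq:tv}, $\tv(P_n\kappa_{n+1}x,\kappa_nR_{n+1}x)\le2\ep_n$. Together with \eqref{eq:R}, this shows that $\mu_k(x)=\lim_nP_{k,n}\kappa_n(x)$ exists uniformly in $(\theta,x)$. The limit is jointly continuous and affine in $x$, and $P_k\mu_{k+1}=\mu_k$. Iterating the same estimate gives
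\[
\tv(P_{k,n}\kappa_nx,\ \kappa_kR_{k+1}\cdots R_nx)\le4\ep_k.
\]
Applying $\beta_k$ and \eqref{eq:R}, we get $d(\beta_k\mu_k(x),x)\le6\ep_k$. This is the second condition of Definition~\ref{def:trace}, and it shows that $x\mapsto\tau_x$ is injective.

For surjectivity, let $(\nu_n)$ satisfy $P_n\nu_{n+1}=\nu_n$, and put $x_n=\beta_{n+1}\nu_{n+1}$. By \eqref{eq:tv}, $\tv(\nu_n,\kappa_nx_n)\le3\ep_n$. Therefore $\mu_k(x_n)\to\nu_k$ for each $k$, and any cluster point $x$ of $(x_n)$ has $\mu_k(x)=\nu_k$ for all $k$.

\emph{Step 4: the action on traces.} Let $\tau_x\circ(\alpha^\theta_g)^{-1}=\tau_{x'}$. If $\tau_x$ gives the measure $\tilde\mu_n$ on $Y_n$, then $\tau_{x'}$ gives $g_*\tilde\mu_n$. Suppose that $g\in K_n$ and that $\pi_n(s)$ is good, with tile $p$. Then $g^{-1}\in\bar p$, so $\pi_n(gs)=(gp,s_p)$ and $\beta_n\pi_n(gs)=g\beta_n\pi_n(s)$. By \eqref{eq:tv}, the remaining $s$ have $\tilde\mu_n$-measure at most $2\ep_n$. Hence $d(\beta_n\mu_n(x'),g\beta_n\mu_n(x))\le2\ep_n$, and in the limit $x'=gx$.
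\end{proof}

\begin{remark}\label{rem:models}
Let $(X,\rho)$ be any nonempty compact metric space, and take $\Delta=\prob(X)$. A fibre $B_\theta$ is unital, $K$-connected, classifiable and projectionless, with tracial boundary $X$. The map $b\mapsto\widehat b|_X$ is an open surjection onto $C(X)$. So the Lipschitz constant of $\widehat b|_X$ is a densely finite seminorm, and it induces the Wasserstein metric $W_\rho$ on $\Delta$. Thus $B_\theta$ is a quantum metric Bauer simplex associated with $(X,\rho)$ in the sense of \cite{Jac}.
\end{remark}

\subsection{Lifting}

The following statement includes Theorem~\ref{B}.

\begin{theorem}\label{thm:lift}
Let $A$ be unital, $K$-connected and classifiable. There is a continuous section $h\mapsto\alpha^h$ of $\Act(G,A)\to\Act(G,T(A))$ such that every $A\rtimes_{\alpha^h}G$ is classifiable and restriction to $A$ identifies its trace space with $T(A)^h$.
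\end{theorem}

\begin{proof}
Apply Theorem~\ref{thm:model} with $\Delta=T(A)$ to the tautological family over the metrisable space $\Theta=\Act(G,\Delta)$. By Theorem~\ref{thm:trivial}, the actions can be transported to one fibre $B$, where they form a point-norm continuous family with the same actions on $T(B)=\Delta$.

The group $K_0(A)$ has a unique state, so the range theorem \cite{GLN} gives a unital classifiable algebra $C$ with a unique trace and the same scaled ordered $K$-theory as $A$. The algebra $B\otimes C$ has this $K$-theory and trace space $\Delta$, and all its traces induce the unique state on $K_0$. Isomorphisms of Elliott invariants of unital classifiable algebras lift \cite{CGSTW}. So there is an isomorphism $B\otimes C\cong A$ inducing the identity of $\Delta$. We let $G$ act trivially on $C$, and this defines the section.

Fix $h=\theta$ and $g\ne1_G$, and write $\alpha=\alpha^h$. Let $v_n$ be a unitary of trace zero in the factor of $D_0$ indexed by $(1_G,n)$. Since $D_0$ is a tensor factor, $(v_n)$ is a central sequence. The unitaries $z_n=v_n^*\alpha_g(v_n)$ have trace zero, so $\alpha_g$ is outer. By \cite[Theorem 3.1]{Kis}, the crossed product is simple.

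If $\tau$ is a trace on the crossed product, then the $z_n$ are orthonormal in $L^2(\tau)$. For $a\in A$, Bessel's inequality gives
\[
\tau(au_g)=\tau(v_n^*au_gv_n)=\tau(z_nau_g)+o(1)\to0.
\]
Hence $\tau$ is the canonical extension of its restriction to $A$, which proves the assertion about traces.

The crossed product is $(B_\theta\rtimes G)\otimes C$, so it is separable, nuclear and $\js$-stable. A crossed product by a countable amenable group satisfies the UCT if the crossed products by all finite subgroups do (\cite{HK} and \cite[Section 9]{MN}). Let $H\le G$ be finite. Since $\js$ is a limit of dimension drop algebras, each $\tilde B_n$ is a limit of $H$-invariant subhomogeneous algebras. So $\tilde B_n\rtimes H$ is a limit of type I algebras, and $B_\theta\rtimes H=\varinjlim\tilde B_n\rtimes H$ satisfies the UCT.
\end{proof}

\section{Quantum distances}\label{sec:distances}

We recall the definitions from \cite{Jac}. In a $\cs$-algebraic quantum metric Choquet simplex $(A,L)$, the algebra $A$ is separable and unital, and $L\colon A\to[0,\infty]$ is a self-adjoint, lower semicontinuous, densely finite seminorm. Its kernel consists of the $a$ with $\widehat a$ constant, and
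\[
\rho_L(\sigma,\tau)=\sup\{|\sigma(a)-\tau(a)|\mid a=a^*,\ L(a)\le1\}
\]
induces the $w^*$-topology on $T(A)\ne\emptyset$. One also asks that the Cuntz--Pedersen quotient be ordered by traces, which is automatic for simple $A$ \cite[Proposition 2.7]{Jac}. Note that $\rho_L$ comes from a norm on the real span of $T(A)-T(A)$.

Let $K$ and $K'$ be two such metric trace spaces. The distance $\dq$ is the infimum of their Hausdorff distances for those Lip-norms on $\mathrm{Aff}(K)\oplus\mathrm{Aff}(K')$ that induce the given ones as quotients. It is at most the Hausdorff distance between any affine isometric copies in the state space of a compact quantum metric space \cite[Proposition 5.7]{Rie04}. The gap $\gamma_q$ is the infimum of the $\ep$ for which there is, in each direction, a continuous affine map $f$ that changes distances by less than $\ep$ and admits a continuous affine map $g$ such that $f\circ g$ moves points by less than $\ep$.

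\begin{proof}[Proof of Theorem~\ref{C}]
Suppose that $\dq<\ep$. Then $K$ and $K'$ embed affinely and isometrically in a Banach space, at Hausdorff distance less than $\ep$. Lazar's theorem \cite[Theorem 3.1]{Laz} provides a continuous affine selection for any lower semicontinuous map, with convex graph, from a Choquet simplex to the nonempty closed convex subsets of a Banach space. Apply it to $x\mapsto\overline{\{y\in K'\mid\|x-y\|<\ep\}}$ and to the analogous map on $K'$. Both selections move points by at most $\ep$, so $\gamma_q\le2\ep$.

Suppose that $\gamma_q<\ep$. Then there is a continuous affine $f\colon K\to K'$ that changes distances by less than $\ep$ and has $\ep$-dense image. Let $f_0$ be its linear part, let $N,N'$ be the norms defining the two metrics, and let $q$ be the gauge of $K-K$. Then
\[
|N'\circ f_0-N|\le\ep q.
\]
By the Hahn--Banach theorem, a linear functional dominated by a sum of two seminorms is a sum of two functionals, one dominated by each. Also, a functional dominated by $N'\circ f_0$ factors through one dominated by $N'$. So for each $1$-Lipschitz affine function $a$ on $K$, there is a $1$-Lipschitz affine function $b$ on $K'$ such that $a-b\circ f$ has oscillation at most $\ep$. Likewise, for each such $b$ there is such an $a$. After adding a constant, $\|a-b\circ f\|\le\ep/2$.

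By \cite[Theorem 5.2]{Rie04}, the maximum of the two Lipschitz constants and $\frac2\ep\|a-b\circ f\|$ is therefore a Lip-norm with the required quotients. It places each $x$ within $\ep/2$ of $f(x)$. Hence $\dq\le3\ep/2$.
\end{proof}

\section{Quantum fields}\label{sec:fields}

\subsection{Dynamical deformation}

Let $(A,L)$, $G$ and $(h_\theta)_{\theta\in\Theta}$ be as in Theorem~\ref{A}. Put $\Delta=T(A)$ and $\Delta_\theta=\Delta^{h_\theta}$, which is nonempty by amenability. Let $\alpha_\theta=\alpha^{h_\theta}$ be given by Theorem~\ref{thm:lift}, and put $C_\theta=A\rtimes_{\alpha_\theta}G$, so that $T(C_\theta)=\Delta_\theta$.

For self-adjoint $c\in C_\theta$, let $L_\theta(c)$ be the Lipschitz constant of $\widehat c$ on $(\Delta_\theta,\rho_L)$, as in \cite[Proposition 4.8]{Jac}. It is zero if $\Delta_\theta$ is a point. The metric does not depend on how $L_\theta$ is extended to other elements, and we choose the following extension. For closed convex $K\subseteq\Delta$, consider the complex continuous affine functions on $K$ modulo constants. Let $\mathcal L(K)$ be the closed convex hull of the functions $\lambda f$, where $|\lambda|=1$ and $f$ is real, affine and $1$-Lipschitz. This set is compact. Define $L_\theta(c)$ to be the gauge of $\widehat c$ with respect to $\mathcal L(\Delta_\theta)$. Taking real parts shows that this agrees with the definition for self-adjoint $c$.

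Following \cite[Definition 5.1]{Jac}, a \emph{continuous field of $\cs$-algebraic quantum metric Choquet simplices} is a unital continuous field of $\cs$-algebras whose fibres are such simplices, subject to one more condition. Whenever $L_\theta(c)<\infty$ and $\ep>0$, there must be a section $f$ such that $\|f_\theta-c\|<\ep$, $L_\theta(f_\theta)<L_\theta(c)+\ep$, and $\eta\mapsto L_\eta(f_\eta)$ is upper semicontinuous at $\theta$.

For actions on a compact metric space $(X,\rho)$, we understand equivariant Gromov--Hausdorff continuity in the sense of \cite{Fuk,Chu}, in which the approximating maps are almost isometric. We need only the following consequence of continuity at $\theta$. For every $\ep>0$ and all $\eta$ near $\theta$, there is a map $f\colon X\to X$ with
\begin{equation}\label{eq:egh}
|\rho(f(x),f(x'))-\rho(x,x')|\le\ep,\qquad\rho\big(h_\eta(g)f(x),f(h_\theta(g)x)\big)\le\ep
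\end{equation}
for all $x,x'\in X$ and $g\in G$.

\begin{theorem}\label{thm:field}
The sections $\theta\mapsto au_g$ generate on $(C_\theta,L_\theta)_{\theta\in\Theta}$ the structure of a continuous field of unital classifiable $\cs$-algebraic quantum metric Choquet simplices, and $\rho_{L_\theta}=\rho_L|_{\Delta_\theta}$. For $\theta\in\Theta$, the following are equivalent as $\eta\to\theta$:
\begin{enumerate}[(i)]
\item\label{c1} $\dq((C_\eta,L_\eta),(C_\theta,L_\theta))\to0$;
\item\label{c2} $\gamma_q((C_\eta,L_\eta),(C_\theta,L_\theta))\to0$;
\item\label{c3} $\Delta_\eta\to\Delta_\theta$ in the Hausdorff metric;
\item\label{c4} $\rho_L(\tau,\Delta_\eta)\to0$ for every $\tau\in\Delta_\theta$.
\end{enumerate}
They hold for a comeagre set of $\theta$, and whenever $\Delta_\theta$ is a point. If $(\Delta,\rho_L)=(\prob(X),W_\rho)$, they hold at every point of equivariant Gromov--Hausdorff continuity.
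\end{theorem}

\begin{proof}
Since $G$ is amenable, the norm of a finite sum $\sum a_gu_g$ is continuous in $\theta$ over compact parameter spaces \cite[Corollary 3.6]{Rie89}. Continuity can be tested on convergent sequences, so it holds on $\Theta$. We therefore have a continuous field of $\cs$-algebras. For compact $\Theta$, its section algebra is $C(\Theta,A)\rtimes G$.

The seminorm $L_\theta$ is self-adjoint and lower semicontinuous, and it has the right kernel. It vanishes on $au_g$ for $g\ne1_G$, and it is at most $L$ on self-adjoint elements of $A$. So it is densely finite and $\rho_{L_\theta}\ge\rho_L$. The reverse inequality holds by definition.

By the Hahn--Banach theorem, real Lipschitz affine functions on $\Delta_\theta$ extend to $\Delta$ with the same constant. By compactness, restriction therefore maps $\mathcal L(\Delta)$ onto $\mathcal L(\Delta_\theta)$. So if $L_\theta(c)<\infty$, there is $a\in A$ with $\widehat a|_{\Delta_\theta}=\widehat c$ and $L_\eta(a)\le L_\theta(c)$ for all $\eta$. The element $c-a$ vanishes on traces, so it is within $\ep$ of a finite sum of commutators in the algebraic crossed product \cite{CP}. Extend the entries of these commutators to sections, and let $f$ be $a$ plus the resulting sum of commutators. Then $\|f_\theta-c\|<\ep$ and
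\[
L_\eta(f_\eta)=L_\eta(a)\le L_\theta(c)=L_\theta(f_\theta)
\]
for all $\eta$. This proves the first assertion.

The graph of $\eta\mapsto\Delta_\eta$ is closed, so \eqref{c3} and \eqref{c4} are equivalent by compactness. Section~\ref{sec:distances} shows that \eqref{c3} implies \eqref{c1}, and that \eqref{c1} is equivalent to \eqref{c2}. Choosing nearest points shows that \eqref{c1} implies the following.
\begin{itemize}
\item[(v)] For every $\ep>0$ and all $\eta$ near $\theta$, some map $\Delta_\theta\to\Delta_\eta$ decreases no distance by more than $\ep$.
\end{itemize}
Assume (v). Let $\eta_n\to\theta$ be such that $\Delta_{\eta_n}$ has a Hausdorff limit $K$. Then $K\subseteq\Delta_\theta$. A pointwise ultrafilter limit of the maps in (v) is a map $\Delta_\theta\to K$ that decreases no distance. Such a self-map of a compact metric space is surjective \cite[Theorems 1.6.14 and 1.6.15]{BBI}, so $K=\Delta_\theta$. Since the hyperspace of $\Delta$ is compact, \eqref{c3} follows.

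If $\Delta_\theta$ is a point, (v) is trivial. The generic statement is an instance of Fort's theorem \cite{For}. Indeed, each function $\eta\mapsto\rho_L(\tau,\Delta_\eta)$ is lower semicontinuous, hence continuous off a meagre set, and it suffices to consider a countable dense set of $\tau\in\Delta$.

Finally, let $f$ satisfy \eqref{eq:egh}. Let $R\subseteq X\times X$ be the closure of
\[
\{(h_\theta(g)x,\,h_\eta(g)f(x))\mid x\in X,\ g\in G\}.
\]
It is invariant under $h_\theta\times h_\eta$ and projects onto the first factor. For $(x,y),(x',y')\in R$ we have $|\rho(x,x')-\rho(y,y')|\le3\ep$. By amenability, each $\mu\in\Delta_\theta$ is the first marginal of an invariant probability measure on $R$. Choose one, and let $\mu'\in\Delta_\eta$ be its second marginal. If $\phi$ is real and $1$-Lipschitz on $X$, then so is
\[
\phi'(y)=\min_{(x',y')\in R}\big(\phi(x')+\rho(y,y')\big),
\]
and $\phi(x)-3\ep\le\phi'(y)\le\phi(x)$ on $R$. Hence $W_\rho(\mu',\nu')\ge W_\rho(\mu,\nu)-3\ep$ for all $\mu,\nu\in\Delta_\theta$, which gives (v).
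\end{proof}

\begin{example}
Let a finite group act on a sphere $X$, and conjugate the action by a path of homeomorphisms $g_t$. Theorem~\ref{thm:lift} gives a continuous path of lifts to any unital, $K$-connected, classifiable model of $X$. This answers the question in \cite[Example 5.9]{Jac}, without the need to tensor with a UHF algebra. The invariant measures are transported by $(g_t)_*$, so the crossed products are $\dq$-continuous.
\end{example}

\begin{example}
Let $(h_\theta)$ be a $C^1$-continuous family of Anosov diffeomorphisms of $\TT^2$. The iterates of each member have unbounded Lipschitz constants, so \cite[Theorem 5.7]{Jac} does not apply. By structural stability, $h_\eta$ is conjugate to $h_\theta$ by a homeomorphism that tends to the identity as $\eta\to\theta$. Hence condition \eqref{c3} holds everywhere. We obtain a $\dq$-continuous field in which every trace space is the Poulsen simplex \cite{Sig}.
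\end{example}

\subsection{Obstructions}

\begin{proposition}\label{prop:sharp}
Let $A$ be a unital, stably finite, classifiable $\cs$-algebra.
\begin{enumerate}[(i)]
\item If a reduced crossed product of $A$ by a countable group $G$ is nuclear and has a trace, then $G$ is amenable.
\item Suppose that $\partial_eT(A)$ is a closed, connected, smooth manifold $X$. If every homeomorphism of $X$ lifts to an automorphism of $A$, then $A$ is $K$-connected.
\item If $\partial_eT(A)\cong[0,1]$, then no continuous section of $\Aut(A)\to\Aut(T(A))$ is a homomorphism.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) This is well known. The trace restricts to an invariant trace $\tau$ on $A$, and $au_g\mapsto\tau(a)u_g$ is a conditional expectation onto $\cs_r(G)$. So $\cs_r(G)$ is nuclear.

(ii) The image of $K_0(A)$ in $C(X)$ is countable and invariant under homeomorphisms. The orbit of one of its elements under a flow is connected and countable, hence a point. Flows generate a transitive group, so the image consists of constants. Every state on $K_0(A)$ comes from a trace, so there is only one state.

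(iii) The group $H$ of increasing homeomorphisms of $[0,1]$ fixes the trace $\tau_0$ at an endpoint. A continuous homomorphic section would give a strongly continuous unitary representation of $H$ on $L^2(A,\tau_0)$. By Megrelishvili's theorem \cite{Meg}, every such representation is trivial. Since $\tau_0$ is faithful, $H$ would act trivially on $A$, and hence on $T(A)$, a contradiction.
\end{proof}

Without $K$-connectedness, one can still ask about those actions that respect the pairing with $K_0$. Our construction does not settle this.

\begin{question}
Let $A$ be any unital, stably finite, classifiable $\cs$-algebra. Does Theorem~\ref{B} hold over the space of actions on $T(A)$ that fix the image of $K_0(A)$ in $\mathrm{Aff}(T(A))$ pointwise?
\end{question}

\end{document}
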